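\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\rrr{\mathbb{R}}
\def\nbar{\overline{\mathbb{N}}}
\def\xx{\mathcal{X}}
\def\dist{\mathrm{dist}}
\def\co{\colon\thinspace}

\begin{document}

\title{Equivariant stability of Alexandrov spaces by coning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Harvey's equivariant version of Perelman's Stability Theorem. Isotropy groups are followed through the limit by maximizing an invariant strictly concave function. The stability homeomorphisms of the orbit spaces are then lifted by coning, one chart at a time. Classifying spaces, tameness and the Covering Sequence Theorem are not needed.
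\end{abstract}

\maketitle

\section{Introduction}

A lower curvature bound, in the absence of collapse, makes the topology of a space insensitive to small Gromov--Hausdorff perturbations. For compact Alexandrov spaces this is Perelman's Stability Theorem \cite{perstab}. Kapovitch showed that the resulting homeomorphisms can be made to respect an extremal subset \cite{kapstab}, and Harvey and Searle recorded the same for finite families of extremal subsets \cite{HS}.

When the spaces carry group actions, the corresponding notion of convergence is that of Fukaya and Yamaguchi \cite{fukaya,fy}. Harvey proved the following stability theorem in that setting, and deduced from it a homeomorphism finiteness theorem for Riemannian orbifolds \cite{hequi}. Alattar has since given a version in which the group may vary \cite{alattar}.

\begin{thma}[Harvey]
Let $X_i$ be compact $n$--dimensional Alexandrov spaces with a common lower curvature bound and a common upper diameter bound, and let a compact Lie group $G$ act effectively and isometrically on each of them. Assume that the actions are equicontinuous, and that $(X_i,G)$ has an equivariant Gromov--Hausdorff limit $(X,\Gamma)$ with $\dim X = n$.
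\begin{enumerate}
\item The group $\Gamma$ is isomorphic to $G$, and all but finitely many $X_i$ are equivariantly homeomorphic to $X$.
\item Let $\theta_i \co X/\Gamma \to X_i/G$ be homeomorphisms which witness the convergence and preserve isotropy groups up to isomorphism. Then, along a subsequence, the $\theta_i$ lift to equivariant homeomorphisms $X \to X_i$.
\end{enumerate}
\end{thma}

The condition on isotropy in (2) is left implicit in the statement in \cite{hequi}, though it is used in the proof there. It is satisfied by every homeomorphism which has a lift, and it cannot be omitted (Example \ref{e:necessary}).

The present work gives a simpler proof of Theorem A. The outline is still Harvey's: show that isotropy is stable, apply the Stability Theorem to the orbit spaces, and lift. The first and last of these steps are carried out differently.

In \cite{hequi}, isotropy is controlled by constructing tubes of uniform radius, comparing them by a version of the Stability Theorem which respects the distance from an orbit, and dividing by an identity component to reduce to a finite group. Here all of this is replaced by Lemma \ref{l:fixed}, which says that the maximum of a suitable invariant concave function is the required fixed point.

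The lifting is the harder step. In \cite{hequi} it is done by the Covering Sequence Theorem, which is proved in a separate paper \cite{hclose} by constructing controlled stratified homotopies of maps into Palais' classifying spaces. To apply it, one must also prove that the extremal subsets of an Alexandrov space are tame. Both arguments are replaced here by a direct proof of the next result. In its statement, $\nbar = \mathbb{N} \cup \{\infty\}$ is the one-point compactification of $\mathbb{N}$, and the \emph{size} of a compact Lie group is the pair formed by its dimension and its number of components. The term \emph{conical} (Definition \ref{d:conical}) describes the usual local structure of an Alexandrov space.

\begin{thmb}
Let $G$ be a compact Lie group and let $\xx$ be a compact metrizable $G$--space with orbit space $Z \times \nbar$. Write $X_i$ for the part of $\xx$ over $Z \times \{i\}$. Suppose that the isotropy groups over $(z,i)$ have a size $s(z)$ which is independent of $i$, and that $(Z,s)$ is conical. Then for all large $i$ there is an equivariant homeomorphism $X_i \to X_\infty$ inducing the identity on $Z$.
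\end{thmb}

The proofs borrow several ideas. Lemma \ref{l:fixed} is Cartan's fixed point argument, applied to the concave functions of Perelman from which Harvey builds his tubes. The reverse induction proving Theorem B, in which a thin cone is filled in last, is modeled on the proof of the Stability Theorem itself \cite{perstab,kapstab}. Passing to a slice, where continuity at fixed points is automatic, is a device from the proof of Palais' Covering Homotopy Theorem \cite{palais,bredon}, and that theorem was used to make an action conical in \cite{HS}. The passage from local to global is the standard argument that softness of a sheaf is a local property.

Section \ref{s:prelim} states the results which are assumed. These are the non-equivariant Stability Theorem, standard facts of Alexandrov geometry, and three textbook facts about group actions, all of which also underlie the original proof. Theorem A is deduced from Theorem B in Section \ref{s:stability}, and Theorem B is proved in Section \ref{s:lifting}.

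\section{Preliminaries}\label{s:prelim}

\subsection{Gromov--Hausdorff convergence}\label{ss:gh}

In Theorem A, $\Gamma$ is a closed group of isometries of the compact space $X$. Convergence means that there are positive numbers $\epsilon_i \to 0$, Gromov--Hausdorff $\epsilon_i$--approximations $f_i \co X_i \to X$, and functions $\phi_i \co G \to \Gamma$ and $\psi_i \co \Gamma \to G$ with
\begin{equation}\label{eq:egh}
\dist\big(f_i(gx), \phi_i(g) f_i(x)\big) < \epsilon_i, \qquad
\dist\big(f_i(\psi_i(\gamma)x), \gamma f_i(x)\big) < \epsilon_i
\end{equation}
for all $x \in X_i$, $g \in G$ and $\gamma \in \Gamma$. This notion does not detect automorphisms of $G$. Accordingly, equivariance in Theorem A is with respect to an isomorphism $G \to \Gamma$, which in (1) may depend on $i$. The actions are \emph{equicontinuous} if the maps $G \times X_i \to X_i$ have a common modulus of continuity.

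Write $X_\infty = X$. The given metrics extend to the \emph{enveloping space} $\xx = \coprod_{i \in \nbar} X_i$ in the usual way: put
\[
\dist(x,y) = \epsilon_i + \inf_{x' \in X_i} \big( \dist(x,x') + \dist(f_i(x'),y) \big)
\]
for $x \in X_i$ and $y \in X$, and measure distances between different $X_i$ through $X$. Then $\xx$ is compact, $X_i \to X$ in the Hausdorff metric, and $\dist(x,f_i(x)) = \epsilon_i$. Whenever terms of the sequence are discarded, they are also removed from $\xx$.

Homeomorphisms $\theta_i \co X/\Gamma \to X_i/G$ \emph{witness the convergence} if the distance in $\xx$ between the orbits $z$ and $\theta_i(z)$ tends to zero uniformly in $z$. Any approximations satisfying \eqref{eq:egh} may be used to form $\xx$. Constant sequences already show why the second part of Theorem A has to be read as it is here.

\begin{example}\label{e:necessary}
Let $\mathbb{Z}_2$ act on $S^2$ by a half-turn. A homeomorphism of the orbit space which moves a cone point slightly has no lift, so the condition on isotropy is needed. Next, let $S^1$ act on $S^3(1) \times S^2(\frac12)$ by the Hopf action on the first factor. Exchanging the factors of the orbit space $S^2(\frac12) \times S^2(\frac12)$ is an isometry, but it does not preserve the Euler class even up to sign, and so has no lift. The $\theta_i$ must therefore be compatible with the equivariant convergence.
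\end{example}

\subsection{Transformation groups}

Groups are compact Lie groups, subgroups are closed, and the spaces acted on are locally compact, separable and metrizable. Write $s(H) = (\dim H, \# \pi_0 H)$ for the size of $H$, and order sizes lexicographically. This is a well-ordering, and
\begin{equation}\label{eq:size}
H' \subset H \implies s(H') \leq s(H), \text{ with equality only if } H' = H.
\end{equation}
The size of a point $x$ of a $G$--space, or of its image in the orbit space, will mean $s(x) = s(G_x)$.

If $\sigma \co Y \to G/H$ is a $G$--map, then $S = \sigma^{-1}(eH)$ is called a \emph{slice}. In this case $Y = G \times_H S$ and $Y/G = S/H$, points of $S$ have $G_x \subset H$, and each $H$--map from $S$ to a $G$--space extends uniquely to a $G$--map on $Y$ \cite[II.3--4]{bredon}.

\begin{theorem}[Slice Theorem {\cite[II.5.4]{bredon}}]\label{t:slice}
Each point $x$ of a $G$--space has an invariant open neighborhood which admits a $G$--map to $G/G_x$.
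\end{theorem}

By \eqref{eq:size}, points near $x$ therefore have size at most $s(x)$, and those of size exactly $s(x)$ have the same orbit type as $x$.

\begin{proposition}[\cite{palais}]\label{p:extend}
A $G$--map from a closed invariant subset of a compact $G$--space to $G/H$ extends to a $G$--map on an invariant open neighborhood of that subset.
\end{proposition}

Indeed, $G/H$ is an orbit in an orthogonal representation. One extends the map into the representation by Tietze's theorem, averages over $G$, and retracts a tubular neighborhood onto the orbit.

\begin{theorem}[Covering Homotopy Theorem \cite{palais}, {\cite[II.7.1]{bredon}}]\label{t:cht}
Let $S$ be an $H$--space with orbit space $Y \times [0,1]$, whose orbit type is constant along each $\{y\} \times [0,1]$. Let $S_1$ be the part over $Y \times \{1\}$. Then there is an $H$--homeomorphism $S_1 \times [0,1] \to S$ which covers the identity of $Y \times [0,1]$ and sends $(x,1)$ to $x$.
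\end{theorem}

Applying this successively over the intervals $[\frac{1}{m+1},\frac1m]$ gives the same statement with $(0,1]$ in place of $[0,1]$.

\subsection{Alexandrov geometry}

Alexandrov spaces are complete, finite-dimensional and connected, except that a space of directions may consist of two points. The following facts are in \cite{bgp}. A lower curvature bound passes to quotients by compact groups of isometries and to Gromov--Hausdorff limits. Dimension cannot increase in such a limit. Every non-empty open subset of a $d$--dimensional Alexandrov space has topological dimension $d$, and contains an open copy of $\rrr^d$.

A closed subset $E$ is \emph{extremal} if, for each $q \notin E$, every local minimum point of $\dist(q,\cdot)|_E$ is a critical point of $\dist(q,\cdot)$ \cite{perpet}. It is immediate that a union of extremal subsets is extremal, provided that it is closed.

\begin{proposition}[{\cite[4.2]{perpet}}]\label{p:extremal}
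If $G$ acts isometrically on an Alexandrov space $Y$, then the fixed point set of any subgroup of $G$ projects to an extremal subset of $Y/G$.
\end{proposition}

Perelman's strictly concave functions \cite[3.6]{permorse} are built from finitely many distance functions, and they remain strictly concave when transferred to nearby spaces of the same dimension; see \cite[4.3]{perpet}, \cite[Lemma 4.2]{kapreg}, and the explicit statements in \cite{nepechiy} and \cite[Corollary 3.9]{ln}. In terms of the enveloping space of a non-collapsing sequence, the result reads as follows.

\begin{proposition}\label{p:concave}
For each $p \in X$ there are a ball $B_R(p) \subset \xx$ and a continuous function $h \co B_R(p) \to \rrr$ such that $p$ is the only maximum point of $h$ on $B_R(p) \cap X$ and, for all large $i$, $h$ is strictly concave along every shortest path in $B_R(p) \cap X_i$.
\end{proposition}

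\subsection{The Stability Theorem}

The open cone on a compact space $L$ is written $KL$. It consists of a vertex $o$, at which $t=0$, and of the points $(t,l) \in (0,\infty) \times L$. In particular $K\emptyset = \{o\}$. A sequence of sets converges to the empty set if it is eventually empty.

\begin{theorem}[Stability Theorem \cite{perstab}, {\cite[Section 9]{kapstab}}, \cite{HS}]\label{t:stability}
Let $E^1, \ldots, E^m$ be extremal subsets of a compact Alexandrov space $Z$.
\begin{enumerate}
\item Let $Z_i$ be compact Alexandrov spaces with a common lower curvature bound and $\dim Z_i = \dim Z$, converging to $Z$ inside some compact metric space. Let $E_i^j \subset Z_i$ be extremal subsets with $E_i^j \to E^j$. Then for large $i$ there are homeomorphisms $\theta_i \co Z \to Z_i$, converging uniformly to the inclusion of $Z$, with $\theta_i(E^j) = E_i^j$ for all $j$.
\item Each $z \in Z$ has an open neighborhood homeomorphic to the cone $K\Sigma_z$ on its space of directions, with $z$ as vertex. In this neighborhood each $E^j$ is either empty or the cone on an extremal subset of $\Sigma_z$.
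\end{enumerate}
\end{theorem}

\begin{definition}\label{d:conical}
Let $Z$ be a compact metrizable space and $s$ a function from $Z$ to a set. The pair $(Z,s)$ is \emph{conical of dimension $-1$} if $Z$ is empty. It is \emph{conical of dimension $d \geq 0$} if each point of $Z$ is the vertex of an open neighborhood $KL$ on which $s(t,l) = s_L(l)$ for all $t>0$, where $(L,s_L)$ is conical of dimension $d-1$.
\end{definition}

Since $\Sigma_z$ is a compact Alexandrov space of dimension $\dim Z - 1$, induction on the dimension turns Theorem \ref{t:stability}(2) into the following statement.

\begin{corollary}\label{c:conical}
Let $Z$ be a compact Alexandrov space. If $s(z)$ depends only on which members of a finite family of extremal subsets contain $z$, then $(Z,s)$ is conical.
\end{corollary}

\section{Equivariant stability}\label{s:stability}

The hypotheses of Theorem A are in force throughout this section. As in \cite{hequi}, the first task is to let $G$ act on the whole enveloping space.

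\begin{lemma}\label{l:envelope}
After passing to a subsequence, the actions on the $X_i$ extend to a continuous action of $G$ on $\xx$, which is given on $X$ by a surjective homomorphism $\rho \co G \to \Gamma$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli Theorem \cite[Appendix]{gp}, a subsequence of the actions converges to a continuous map $G \times X \to X$, in the sense that $g_i x_i \to gx$ whenever $g_i \to g$ and $x_i \to x$ with $x_i \in X_i$. The limit is an isometric action, and the combined action on $\xx$ is continuous. Let $\rho(g)$ be the isometry of $X$ defined by $g$. The first inequality in \eqref{eq:egh} gives $\phi_i(g) \to \rho(g)$, so $\rho(g) \in \Gamma$. The second gives $\rho(g) = \gamma$ for any accumulation point $g$ of $\psi_i(\gamma)$.
\end{proof}

Fix this subsequence, and replace the metric on $\xx$ by $\max_{g \in G} \dist(gx,gy)$. The new metric is invariant, defines the same topology, and is unchanged on each $X_i$ and on $X$. The orbit spaces $Z_i = X_i/G$ now converge to $Z = Z_\infty = X/\Gamma$ inside $\xx/G$. Homeomorphisms $Z \to Z_i$ witness the convergence precisely when they converge uniformly to the inclusion of $Z$. Sizes are always computed in $G$.

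\begin{lemma}\label{l:fixed}
Each $p \in X$ is a limit of points $p_i \in X_i$ which, for large $i$, are fixed by $G_p$.
\end{lemma}

\begin{proof}
Take $h$ from Proposition \ref{p:concave} and put $u(x) = \min_{g \in G_p} h(gx)$ on $B_R(p)$. This function is continuous and $G_p$--invariant, and it inherits both properties of $h$. Let $M_i$ be the set where $u$ attains its maximum over $\overline{B}_{R/2}(p) \cap X_i$. Any accumulation point $x \in X$ of the $M_i$ has $u(x) \geq u(p)$, so $M_i \to \{p\}$. For large $i$, a shortest path between two distinct points of $M_i$ would therefore lie in $B_{R/2}(p)$, and $u$ would be larger at its midpoint. So $M_i$ is a single point, and it is $G_p$--invariant.
\end{proof}

The main result can now be proved. The argument uses Theorem B, whose proof is purely topological and is postponed to Section \ref{s:lifting}.

\begin{proof}[Proof of Theorem A]
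\textbf{The orbit spaces do not collapse.}

For $i \in \nbar$, let $H$ be an isotropy group of least size in $X_i$, and let $a_i = \dim H$. By \eqref{eq:size}, $H$ acts trivially on the corresponding slice $S$. Thus $G/H \times S$ is open in $X_i$ and $S$ is open in $Z_i$, so that
\[
\dim Z_i = n - \dim G + a_i .
\]
The Slice Theorem in $\xx$ gives $a_i \leq a_\infty$, and hence $\dim Z_i \leq \dim Z$, for large $i$. Since dimension cannot increase in the limit, $\dim Z_i = \dim Z$ for large $i$.

\medskip
\textbf{The filtrations by size converge.}

For integers $a \geq 0$ and $b \geq 1$, and for $i \in \nbar$, let
\[
E_i(a,b) = \{ z \in Z_i : s(z) \geq (a,b) \}.
\]
By the Slice Theorem, $\bigcup_{i \in \nbar} E_i(a,b)$ is closed in $\xx/G$. The closed set $E_i(a,b)$ is the union of the projections of the fixed point sets of all subgroups of size at least $(a,b)$, so it is extremal by Proposition \ref{p:extremal}. As $i \to \infty$, all accumulation points of these sets lie in $E_\infty(a,b)$. Conversely, by Lemma \ref{l:fixed}, each point of $E_\infty(a,b)$ is a limit of points of $E_i(a,b)$. Hence $E_i(a,b) \to E_\infty(a,b)$.

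\medskip
\textbf{Only finitely many sizes occur.}

Fix $a \leq \dim G$. It is claimed that, for some $b$, the equality $E_i(a,b) = E_i(a+1,1)$ holds for all large $i$. If not, there are $i_1 < i_2 < \cdots$ with
\[
E_{i_b}(a+1,1) \subsetneq E_{i_b}(a,b) \quad \text{for every } b.
\]
As $b \to \infty$, the smaller sets converge to $E_\infty(a+1,1)$. So do the larger ones, because their accumulation points lie in $\bigcap_c E_\infty(a,c) = E_\infty(a+1,1)$. For large $b$, Theorem \ref{t:stability}(1) then provides a single homeomorphism carrying $E_\infty(a+1,1)$ onto both sets, which is absurd.

The claimed equality passes to the limit $i = \infty$, and it bounds the number of components of the $a$--dimensional isotropy groups. After finitely many $X_i$ are discarded, therefore, only finitely many sizes occur in $\xx$.

\medskip
\textbf{Lift the stability homeomorphisms.}

Consider the sets $E_i(a,b)$ for these finitely many sizes. They determine the function $s$. So $(Z,s)$ is conical by Corollary \ref{c:conical}, and Theorem \ref{t:stability}(1) gives, for large $i$, size-preserving homeomorphisms $\theta_i \co Z \to Z_i$ which witness the convergence.

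Now let $\theta_i$ be \emph{any} size-preserving homeomorphisms which witness the convergence, and let $\theta_\infty$ be the identity. Then $(z,i) \mapsto \theta_i(z)$ is a continuous bijection $Z \times \nbar \to \xx/G$, and hence a homeomorphism. With this identification Theorem B applies. It shows that $\theta_i$ lifts to a $G$--homeomorphism $X \to X_i$ for large $i$.

In particular $G$ acts effectively on $X$, so $\rho \co G \to \Gamma$ is an isomorphism. This proves (1) along the subsequence. It also proves (2): since $\rho$ is an isomorphism, the homeomorphisms given there preserve size.

\medskip
\textbf{Return to the full sequence.}

If infinitely many of the original $X_i$ were not equivariantly homeomorphic to $X$, the argument above, applied to those terms alone, would give a contradiction.
\end{proof}

\section{Lifting over conical spaces}\label{s:lifting}

This section proves Theorem B. Write $X = X_\infty$, and let $q \co \xx \to Z$ be the projection. All the homeomorphisms will be constructed at once, as a retraction of a tail of $\xx$ onto $X$.

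\begin{definition}
A \emph{retraction over} a set $D \subset Z$ is a continuous $G$--map
\[
r \co q^{-1}(D) \setminus (X_1 \cup \cdots \cup X_m) \to X,
\]
for some finite $m$, such that $q \circ r = q$ and $r$ is the identity on $X \cap q^{-1}(D)$.
\end{definition}

Retractions which agree after $m$ is increased are identified, and $m$ is dropped from the notation. Retractions over two compact sets which agree over the intersection combine to give a retraction over the union.

\begin{definition}
An open set $U \subset Z$ is \emph{good} if the following holds. Whenever $D \subset Z$ and $C \subset U$ are compact, and $r$ is a retraction over a neighborhood of $D$, there is a retraction over $D \cup C$ which agrees with $r$ over $D$.
\end{definition}

\begin{lemma}\label{l:union}
Any union of good sets is good.
\end{lemma}

\begin{proof}
Applying the definition to compact neighborhoods of $D$ and $C$ shows that the new retraction can be defined over a neighborhood of $D \cup C$. The extension can therefore be repeated. A compact subset of a union of good sets is a finite union of compact sets, each lying in one good set, and these can be added to $D$ one at a time.
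\end{proof}

\begin{proposition}\label{p:good}
Every point of $Z$ has a good neighborhood.
\end{proposition}

\begin{proof}
Let $(Z,s)$ have dimension $d$. A \emph{chart of rank $j$} at $z$ is an open neighborhood $U \cong \rrr^j \times KL$ of $z = (0,o)$ with these properties: $s$ is constant on the axis $A = \rrr^j \times \{o\}$, and $s(v,t,l) = s_L(l)$ off the axis, where $(L,s_L)$ is conical of dimension $d-j-1$. Every point has a chart of rank $0$, and a chart can be made arbitrarily small by restricting $|v|$ and $t$ and reparametrizing. Every point of
\[
U \setminus A = \rrr^j \times (0,\infty) \times L
\]
has a chart of rank $j+1$, and $U \setminus A$ is empty if $j = d$.

It will be shown, by downward induction on $j$, that a point $z$ with a chart $U$ of rank $j$ has a good neighborhood. Let $H$ be the isotropy group of a point of $X$ over $z$. By the Slice Theorem, $U$ may be taken so small that there is a $G$--map
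\[
\sigma \co X \cap q^{-1}(U) \to G/H .
\]
The set $U \setminus A$ is good, either because it is empty or by induction and Lemma \ref{l:union}. To show that $U$ is good, let $D$, $C$ and $r$ be given. Enlarging $C$, assume that $C = Q \times \{t \leq R\}$, with $Q \subset \rrr^j$ compact and $R>0$.

\medskip
\textbf{Extend away from the axis.}

Choose a compact neighborhood $N$ of $D$ such that $r$ is defined over a neighborhood of $N$. For $v \in Q$, let $P_v = \{v\} \times \{t \leq \delta\}$. The diameters of these cones tend to zero uniformly with $\delta$, so $\delta \in (0,R)$ can be fixed so that no $P_v$ meets both $D$ and $Z \setminus \operatorname{int} N$. By Urysohn's lemma there is a continuous function $\tau \co Q \to [0,\delta]$ such that
\[
\tau(v) = 0 \text{ if $P_v$ meets $D$}, \qquad \tau(v) = \delta \text{ if $P_v$ meets $Z \setminus \operatorname{int} N$}.
\]
Write $D \cup C$ as the union of the compact sets
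\[
B = \{ v \in Q,\ t \leq \tau(v) \}, \qquad F = D \cup \{ v \in Q,\ \tau(v) \leq t \leq R \}.
\]
By the first property of $\tau$, their intersection is $T = \{ v \in Q,\ t = \tau(v) \}$. By the second,
\[
F \subset N \cup \big( Q \times \{ \delta \leq t \leq R \} \big).
\]
Since $U \setminus A$ is good, there is a retraction over $F$ which agrees with $r$ over $D$. Call it $r$ again. It remains to extend it from $T$ to $B$.

\medskip
\textbf{Choose a slice preserved by the retraction.}

The maps $\sigma \circ r$ on $q^{-1}(T)$ and $\sigma$ on $X \cap q^{-1}(B)$ agree where both are defined. By Proposition \ref{p:extend} they have a common equivariant extension $\tilde\sigma$ to an invariant open subset of $q^{-1}(B)$. The complement of that subset is compact and misses $X$, so it lies in finitely many $X_i$. Discard these, so that $\tilde\sigma$ is defined on all of $q^{-1}(B)$.

The slice $S = \tilde\sigma^{-1}(eH)$ is a compact $H$--space with orbit space $B \times \nbar$, and $H_x = G_x$ for $x \in S$. Over $T$ one has $\tilde\sigma \circ r = \tilde\sigma$, so $r$ carries $S \cap q^{-1}(T)$ into $S \cap X$. The points of $S$ over $A$ have size $s(z) = s(H)$, so by \eqref{eq:size} they are fixed by $H$. Consequently
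\begin{equation}\label{eq:unique}
S \cap X \text{ has exactly one point over each point of } B \cap A.
\end{equation}

\medskip
\textbf{Cone off.}

Scaling the coordinate $t$ identifies $B \setminus A$ with $(T \setminus A) \times (0,1]$. The part $S'$ of $S$ over $B \setminus A$ therefore has orbit space
\[
\big( (T \setminus A) \times \nbar \big) \times (0,1].
\]
Size is constant along each interval of this product. By the Slice Theorem for $H$, the $H$--orbit type is locally constant, and hence constant, along each interval. Theorem \ref{t:cht} now identifies $S'$ with $S_1 \times (0,1]$, where $S_1$ is the part of $S$ over $T \setminus A$. Define $r$ on $S'$ by
\[
r(x,\lambda) = (r(x),\lambda), \qquad x \in S_1,\ \lambda \in (0,1].
\]
For $x \in S$ over $A$, use \eqref{eq:unique} to define $r(x)$ as the point of $S \cap X$ over $q(x)$.

The resulting map $r \co S \to S \cap X$ is $H$--equivariant, satisfies $q \circ r = q$, is the identity on $S \cap X$, and agrees with the previous $r$ over $T$. It is continuous on the open subset $S'$. If $x_\nu \to x$ in $S$ and $x$ lies over $A$, then every accumulation point of $r(x_\nu)$ in the compact set $S \cap X$ lies over $q(x)$, and so equals $r(x)$ by \eqref{eq:unique}. Thus $r$ is continuous on $S$. Its extension to a $G$--map on $q^{-1}(B) = G \times_H S$ is the required retraction over $B$.
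\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{p:good} and Lemma \ref{l:union}, $Z$ is good. Taking $D = \emptyset$ and $C = Z$ gives a retraction $r$ over $Z$. For large $i$ it restricts to a $G$--map $X_i \to X$ inducing the identity on $Z$. The groups $G_x \subset G_{r(x)}$ have the same size, so they are equal, and $r$ maps each orbit bijectively onto its image. Hence $r \co X_i \to X$ is a continuous bijection between compact metrizable spaces, and so it is a homeomorphism.
\end{proof}

\end{document}
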